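\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\hol}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
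\DeclareMathOperator{\rk}{rk}

\title[Coble's question for general Coble surfaces]{Coble's question and inertia groups of general Coble surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coble asked in 1919 whether the automorphism group of a general Coble surface acts faithfully on its boundary curve. We show that this fails on a dense set of Coble surfaces, even among those whose K3 cover has Picard number $11$, and on a dense subset of every non-trivial family of unnodal Coble surfaces. So the answer is negative for general Coble surfaces in the Zariski sense. For very general Coble surfaces we prove partial results in the positive direction, but the question remains open there.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

We work over $\C$. By a \emph{nodal sextic} we mean an irreducible plane curve $C$ of degree six with ten ordinary nodes. Its \emph{Coble surface} $Y = Y_C$ is obtained by blowing up the nodes. The strict transform $B$ of $C$ is a smooth rational curve and $|-2K_Y| = \{B\}$. Restriction to $B$ therefore defines a homomorphism
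$$\rho_Y : \Aut(Y) \to \Aut(B) \simeq \PGL(2, \C).$$
Its kernel is the \emph{inertia group} $\Ine(B)$. The following question goes back to Coble \cite[Page 245]{Co19}.

\begin{question}\label{ques}
Is $\rho_Y$ injective when $C$ is general? If not, what is the structure of $\Ine(B)$?
\end{question}

Coble expected a positive answer, and this expectation is known as Coble's conjecture (see \cite{Pi26a}, \cite{Pi26b}). Pompilj proposed a counterexample, the square of a product of three Bertini involutions, and Coble refuted it \cite{Co39}. Pieroni \cite{Pi26a} recently determined where Pompilj's automorphism does act trivially on $B$. This happens on a locus where the automorphism is itself trivial, and on a locus of codimension three. Allcock and Dolgachev \cite{AD20} proved injectivity for one special sextic. Oguiso and Yu \cite[Theorems 1.2, 1.3]{OY19} proved that $\Ine(B)$ is either trivial or contains $\Z * \Z$ and an element of positive entropy. They left open which case occurs.

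The word ``general'' needs care here. Let $\tilde Y \to Y$ be the double cover branched along $B$. It is a K3 surface of Picard number at least $11$. Let $\sV \subset \C^{21}$ be the Zariski open set of triples of binary sextic forms which parametrize a nodal sextic.

\begin{definition}\label{def}
The surface $Y$ is \emph{unnodal} if it contains no smooth rational curve of self-intersection $-2$. It is \emph{Picard general} if $\rk \NS(\tilde Y) = 11$. It is \emph{very general} if it comes from a point of $\sV$ whose coordinates are algebraically independent over $\Q$.
\end{definition}

Each of these conditions implies the preceding one (Lemmas \ref{lem:split} and \ref{lem:vg}). The second is the hypothesis under which the alternative of Oguiso and Yu is proved. Our main theorem says that their second case occurs near every Coble surface.

\begin{theorem}\label{thm1}
The nodal sextics $C$ with the following three properties are dense, for the classical topology, in the variety of all nodal sextics:
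\begin{enumerate}
\item $Y_C$ is Picard general;
\item $\Ine(B)$ contains a subgroup $\Z * \Z$ all of whose non-trivial elements have positive entropy;
\item $\Ine(B)$ is not finitely generated.
\end{enumerate}
\end{theorem}

Hence Coble's conjecture is false on every non-empty Zariski open set of nodal sextics. It stays false after removing all the loci where the Picard number of $\tilde Y$ jumps. Nor can it be rescued by passing to a subfamily of unnodal surfaces:

\begin{theorem}\label{thm2}
Let $(C_s)_{s \in S}$ be a holomorphic family of nodal sextics over a connected complex manifold, whose Coble surfaces $Y_s$ are all unnodal. Assume that the $C_s$ are not all projectively equivalent. Then for $s$ in a dense subset of $S$, the inertia group of $Y_s$ has property (2) of Theorem \ref{thm1}.
\end{theorem}

We also describe the elements of zero entropy. Each $(-1)$-curve $E$ on a Picard general $Y$ defines a genus one fibration whose Mordell--Weil group is the lattice ${\bf E}_8$. This group acts on $Y$, and it acts on $B$ through a character $\chi_E : {\bf E}_8 \to \C^{\times}$ (Section \ref{sect3}).

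\begin{theorem}\label{thm3}
\begin{enumerate}
\item A character of ${\bf E}_8$ is of the form $\chi_E$, for some $(-1)$-curve $E$ on some Picard general Coble surface, if and only if its kernel contains no root.
\item If $Y$ is Picard general, then $\Ine(B)$ has a non-trivial element of zero entropy if and only if some $\chi_E$ is not injective.
\end{enumerate}
\end{theorem}

For example, send each simple root to the same primitive $30$th root of unity. The roots of ${\bf E}_8$ have height at most $29$, so we obtain Picard general Coble surfaces with $\Z^{\oplus 8} \subset \Ine(B)$.

The surfaces that we construct for Theorem \ref{thm1} lie on a countable union of hypersurfaces. \emph{We do not decide whether $\rho_Y$ is injective for very general $Y$.} In that case we prove the following. Part (3) extends Coble's refutation of Pompilj from one word in three Bertini involutions to all words in six.

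\begin{theorem}\label{thm4}
Let $Y$ be a very general Coble surface. Then:
\begin{enumerate}
\item Every non-trivial element of $\Ine(B)$ has positive entropy.
\item $\Ine(B)$ is trivial or not finitely generated.
\item For any four disjoint $(-1)$-curves, $\rho_Y$ is injective on the group generated by the Bertini involutions of the six pairs among them. This group is isomorphic to the Kleinian group generated by the half-turns about the edges of a regular ideal tetrahedron.
\end{enumerate}
\end{theorem}

In Section \ref{sect2} we compute $\rho_Y$ on Bertini involutions and deduce Theorem \ref{thm2} from Sullivan's stability theorem. Section \ref{sect3} contains the main construction. We fix the character $\chi_E$ and move the double fiber of the fibration. This preserves every relation in $\Ker \chi_E$, while for almost all positions of the double fiber the K3 cover has no extra divisor class. Section \ref{sect4} gives a criterion for non-finite generation, by the jet method of Dinh, Oguiso, Yu and Zhou \cite{DOYZ26}. Theorems \ref{thm1} and \ref{thm4} are proved in Sections \ref{sect5} and \ref{sect6}.

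\section{Bertini involutions and families of unnodal Coble surfaces}\label{sect2}

The main result of this section is Theorem \ref{thm2}. We write $K = K_Y$, so that $K^2 = -1$. We denote by $E_1, \ldots, E_{10}$ the exceptional curves of $Y \to \BP^2$ and by $\theta$ the covering involution of $\tilde Y$. For a $(-1)$-curve $E$ we put
$$q_E := E|_B, \qquad f_E := E - K.$$
Then $q_E$ is an effective divisor of degree two on $B$, and $f_E$ is an isotropic vector of the lattice $M := K^{\perp} \subset \Pic(Y)$. If $E$ and $E'$ are disjoint, then $f_E \cdot f_{E'} = 1$. The lattice $M$ is even and unimodular of signature $(1,9)$, and $\Pic(Y) = \Z K \oplus M$.

An automorphism acting trivially on $M$ descends to a projective transformation fixing the ten nodes. No four nodes are collinear, so it is the identity. Thus $\Aut(Y)$ is a discrete group of isometries of the hyperbolic space $\BH^9$ of $M$. An automorphism has positive entropy exactly when it is loxodromic on $\BH^9$.

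\begin{lemma}\label{lem:split}
Let $Y$ be a smooth rational surface with $K^2 = -1$ and with a smooth rational curve $B \in |-2K|$. Assume that the double cover $\tilde Y$ has Picard number $11$. Then $Y$ has no $(-2)$-curve, and every $(-1)$-curve meets $B$ transversally.
\end{lemma}

\begin{proof}
Since $\rk \Pic(Y) = 11$, the involution $\theta$ acts trivially on $\NS(\tilde Y)$. A $(-2)$-curve, which is disjoint from $B$, or a $(-1)$-curve tangent to $B$ would split in $\tilde Y$ into two smooth rational curves exchanged by $\theta$. Distinct smooth rational curves on a K3 surface have distinct classes, a contradiction.
\end{proof}

Let $q$ and $q'$ be disjoint effective divisors of degree two on $\BP^1$. They span a pencil without base points, and we denote by $\sigma(q,q')$ the involution of the associated double cover. It depends algebraically on $(q,q')$. If $q$ is reduced, then $\sigma(q,q')$ exchanges its two points. If $q = 2x$, then $\sigma(q,q')$ fixes $x$. The next lemma is essentially classical (compare \cite{Co39}, \cite{Pi26a}).

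\begin{lemma}\label{lem:bertini}
Let $Y$ be an unnodal Coble surface.
\begin{enumerate}
\item Contracting $k \ge 2$ disjoint $(-1)$-curves gives a del Pezzo surface $Z$ of degree $k-1$.
\item For two disjoint $(-1)$-curves $E, E'$, the Bertini involution of $Z$ lifts to an automorphism $\beta$ of $Y$. It satisfies $\rho_Y(\beta) = \sigma(q_E, q_{E'})$ and
\begin{equation}\label{eq:beta}
\beta_* x = -x + 2(x \cdot f_{E'}) f_E + 2(x \cdot f_E) f_{E'} \qquad (x \in M).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image $\bar B \in |-2K_Z|$ of $B$ is irreducible and $\bar B^2 = 4(k-1) > 0$. So $-K_Z$ is nef and big. A $(-2)$-curve on $Z$ would be disjoint from $\bar B$, hence from the centers of $Y \to Z$, and would give a $(-2)$-curve on $Y$.

(2) The Bertini involution preserves each member of $|-K_Z|$ and of $|-2K_Z|$. It acts by $-1$ on $K_Z^{\perp}$, and its only fixed curve has genus $4$ \cite[Section 8.8]{Do12}. In particular it permutes the two double points $x, x'$ of $\bar B$, which are the images of $E, E'$. If it exchanged them, the member of $|-K_Z|$ through $x$ would pass through $x'$. This is impossible since $-K_Z \cdot \bar B = 2$. So it fixes both points and lifts to $Y$. The lift fixes $K, E, E'$ and acts by $-1$ on their orthogonal complement, which gives \eqref{eq:beta}.

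The pencil $|-K_Z|$ cuts out on $B$ a pencil of degree two. The members through $x$ and $x'$ cut out $q_E$ and $q_{E'}$. Now $\beta|_B$ preserves each divisor of this pencil, and it is not the identity because $B$ is rational. Hence $\beta|_B = \sigma(q_E, q_{E'})$.
\end{proof}

For the curves $E_i$ we use the notation $q_i$, $f_i$, $\beta_{ij}$. The vectors $f_1, \ldots, f_{10}$ form a basis of $M_{\R}$. By \eqref{eq:beta}, $\beta_{ij}$ fixes $f_i$ and acts by $-1$ on $f_i^{\perp}/\Z f_i$. So for distinct $i,j,k$, the product $\beta_{ik}\beta_{ij}$ is a translation of the horospheres centered at $[f_i]$. It sends $f_j$ to $f_j + 2(f_k - f_j) + 2f_i$. For each $i$, these products therefore generate a parabolic group isomorphic to $\Z^{\oplus 8}$.

\begin{lemma}\label{lem:normal}
Let $Y$ be unnodal. Every non-trivial normal subgroup $N$ of $\Aut(Y)$ contains a subgroup $\Z * \Z$ all of whose non-trivial elements have positive entropy.
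\end{lemma}

\begin{proof}
Under the powers of $\beta_{ik}\beta_{ij}$, every point of $\BH^9 \cup \partial \BH^9$ converges to $[f_i]$. So every non-empty closed $\Aut(Y)$-invariant subset contains all the $[f_i]$. If $N$ were finite, we could apply this to its fixed locus, and $N$ would fix a basis of $M_{\R}$. So $N$ is infinite, and its limit set contains the ten points $[f_i]$. Thus $N$ is a non-elementary discrete group, and it contains a Schottky group of rank two.
\end{proof}

A subgroup of $\PGL(2,\C)$ is called non-elementary if it has no finite orbit in $\BH^3 \cup \BP^1$. We use the following theorem of Sullivan \cite{Su85}; see also \cite[Theorem 2.6]{DD12}.

\begin{theorem}\label{thm:sullivan}
Let $G$ be a finitely generated group. Let $(\rho_s)_{s \in \Omega}$ be a holomorphic family of non-elementary representations $G \to \PGL(2,\C)$ over a connected complex manifold. If all the $\rho_s$ are faithful and they are not all conjugate, then they all have discrete image.
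\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:normal}, it suffices to show that $\rho_{Y_s}$ cannot be injective for all $s$ in a ball $\Omega \subset S$. Suppose that it is. After shrinking $\Omega$, we may parametrize the $C_s$ and order their nodes holomorphically.

Let $G \subset {\rm O}(M)$ be generated by the $45$ isometries $(\beta_{ij})_*$. They do not depend on $s$, so $G$ is a subgroup of each $\Aut(Y_s)$. By Lemma \ref{lem:bertini}, restriction to the boundary gives a holomorphic family of faithful representations
$$\rho_s : G \to \PGL(2,\C), \qquad \beta_{ij} \mapsto \sigma(q_i(s), q_j(s)).$$
The group $G$ contains $\Z^{\oplus 8}$, so no $\rho_s(G)$ is discrete. It also contains parabolic isometries of $\BH^9$ with distinct fixed points, so it is not virtually solvable. Hence each $\rho_s(G)$ is Zariski dense.

We claim that, after shrinking $\Omega$, the $\rho_s$ are all conjugate. If some $\rho_{s_0}(g)$ is loxodromic, then $\rho_s$ is non-elementary for $s$ near $s_0$, and Theorem \ref{thm:sullivan} applies. Otherwise the holomorphic functions $s \mapsto {\rm tr}\,{\rm Ad}\,\rho_s(g)$ are real, hence constant. The irreducible representations ${\rm Ad}\,\rho_s$ are then isomorphic. By Zariski density an isomorphism between two of them induces an automorphism of $\PGL(2,\C)$, which is inner. This proves the claim.

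The divisor $q_i(s)$ is the fixed point set of the non-trivial element $\rho_s(\beta_{ik}\beta_{ij})$. Moreover $C_s$ is obtained from $\BP^1$ by gluing the two points of each $q_i(s)$. So the $C_s$, $s \in \Omega$, are isomorphic as abstract curves. The plane embedding of $C_s$ is given by the complete linear system of a cube root of $\omega_{C_s}$, and there are finitely many cube roots. Hence these curves lie in finitely many $\PGL(3,\C)$-orbits. All orbits of nodal sextics have dimension $8$, so they are closed in the variety of nodal sextics. Since $S$ is connected, the whole family lies in one orbit, a contradiction.
\end{proof}

\section{Coble surfaces with a prescribed character}\label{sect3}

In this section we prove Theorem \ref{thm3} (1). The key step is Proposition \ref{prop:picard}.

Let $Y$ be a Coble surface and let $E$ be a $(-1)$-curve meeting $B$ transversally. Contract $E$ to obtain a surface $H$ with $K_H^2 = 0$. The image $F \in |-2K_H|$ of $B$ is a rational curve with one node. By Riemann--Roch there is $D \in |-K_H|$, and $D$ is disjoint from $F$. So $F$ and $2D$ span a relatively minimal genus one fibration $H \to \BP^1$ with double fiber $2D$. That is, $H$ is a Halphen surface of index two.

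We call $(H,F)$ a \emph{Halphen pair} if $H$ is a Halphen surface of index two with irreducible fibers and $F$ is a nodal, non-multiple fiber. If $Y$ is unnodal, the pair above is a Halphen pair, since a component of a reducible fiber would be a $(-2)$-curve disjoint from $F$.

Let $(H,F)$ be a Halphen pair and let $h : J \to \BP^1$ be its Jacobian fibration. It is a rational elliptic surface with irreducible fibers, and we denote its fiber corresponding to $F$ by the same letter. With the height pairing, $\MW(J)$ is the lattice ${\bf E}_8$ \cite{Shi90}. Restriction to the generic fiber $H_\eta$ and Tsen's theorem give isomorphisms of groups
\begin{equation}\label{eq:MW}
K_H^{\perp}/\Z K_H \simeq \Pic^0(H_{\eta}) \simeq \MW(J).
\end{equation}
A choice of a branch at the node identifies $\Pic^0(F)$ with $\C^{\times}$. We define
$$\chi_E : \MW(J) \to \Pic^0(F) = \C^{\times}$$
by restricting line bundles to $F$. Equivalently, $\chi_E$ is the specialization of sections of $J$ to the fiber $F$. The other branch gives the inverse character.

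The group $\MW(J)$ acts faithfully on $H$ by translations. It fixes the node of $F$, so it is a subgroup of $\Aut(Y)$. In a coordinate $z$ on $B$ with $q_E = \{0, \infty\}$, an element $\alpha$ acts by $z \mapsto \chi_E(\alpha) z$. In particular
\begin{equation}\label{eq:ker}
\Ine(B) \cap \MW(J) = \Ker \chi_E.
\end{equation}

The next lemma is a special case of the theory of periods of anticanonical pairs \cite{Lo81}.

\begin{lemma}\label{lem:period}
Consider pairs $(J,F)$, where $J$ is a rational elliptic surface with a section and irreducible fibers, and $F$ is a nodal fiber. Let $\chi : \MW(J) \to \C^{\times}$ be the specialization to $F$.
\begin{enumerate}
\item The characters of ${\bf E}_8$ obtained in this way are exactly those with no root in the kernel.
\item $(J,F)$ can be defined over the algebraic closure of $\Q({\rm Im}\,\chi)$. In particular, there are only countably many pairs with a given ${\rm Im}\,\chi$.
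\end{enumerate}
\end{lemma}

\begin{proof}
A section of height two is disjoint from the zero section, so a root is not in $\Ker \chi$.

The surface $J$ is the blow-up of $\BP^2$ at nine smooth points $x_1, \ldots, x_9$ of a nodal cubic. Identify the smooth locus of the cubic with $\C^{\times}$, with a flex as origin. Let $l, e_1, \ldots, e_9$ be the standard basis of $\Pic(J)$. Then $\MW(J) = K_J^{\perp}/\Z K_J$, with the negative of the intersection form, and
\begin{equation}\label{eq:points}
\chi(e_i - e_j) = x_i/x_j, \qquad \chi(e_1+e_2+e_3-l) = x_1x_2x_3.
\end{equation}
Thus $x_i^3 \in {\rm Im}\,\chi$ for all $i$, which proves (2).

Conversely, given $\chi$ with no root in its kernel, solve \eqref{eq:points} for the $x_i$. They are distinct and their product is $1$, so they are the base points of a cubic pencil. A $(-2)$-curve on the resulting elliptic surface would be disjoint from $F$ and would give a root in $\Ker \chi$. So all fibers are irreducible.
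\end{proof}

We recall the Ogg--Shafarevich theory of such a surface $J$ \cite[Chapter V]{CD89}. The Tate--Shafarevich group of $J$ vanishes. The torsors whose only multiple fiber is a double fiber over $t \in \BP^1$ correspond to the elements of order two of $H^1(J_t, \Q/\Z)$. They are Halphen surfaces of index two, with the same types of reduced fibers as $J$. So there are finitely many for each $t$, and there is at least one if $J_t$ is smooth. This classification holds over any algebraically closed subfield of $\C$ over which $J$ and $t$ are defined.

\begin{proposition}\label{prop:picard}
Fix a pair $(J,F)$ as in Lemma \ref{lem:period}. There is a countable set $\Sigma \subset \BP^1$ with the following property. Let $(H,F)$ be a Halphen pair with Jacobian $(J,F)$, whose double fiber lies over $t \notin \Sigma$. Then the blow-up $Y$ of $H$ at the node of $F$ is a Picard general Coble surface.
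\end{proposition}

\begin{proof}
Choose a coordinate $u$ on the base so that $F$ lies over $\infty$. We put the values of the singular fibers in $\Sigma$. The strict transform $B$ of $F$ is a smooth rational curve in $|-2K_Y|$. Let $E$ be the exceptional curve.

\emph{Step 1: the Picard number.} On $Y$, the function $u-t$ has divisor $2D - B - 2E$. So the function field of $\tilde Y$ is obtained by adjoining $z$ with $u = z^2 + t$. The function $z$ defines a genus one fibration on $\tilde Y$. Its fiber over $\infty$ has two components, lying over $B$ and $E$. Its fiber over $0$ is a connected \'etale double cover of $D$, and its other fibers are isomorphic to fibers of $H$. The Jacobian of its generic fiber is the base change of that of $J$. The Shioda--Tate formula gives
$$\rk \NS(\tilde Y) = 3 + \rk J(\C(z)).$$
Hence $\rk \NS(\tilde Y) = 11$ unless $J(\C(z)) \neq J(\C(u))$. In the latter case there is a morphism $\psi : \BP^1 \to J$, birational onto its image, with
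\begin{equation}\label{eq:bisection}
h(\psi(z)) = z^2 + t.
\end{equation}

\emph{Step 2: such a morphism exists for only countably many $t$.} We use the standard argument that affine lines do not move on a log Calabi--Yau surface. The pairs $(\psi,t)$ are parametrized by a countable union of varieties. If $t$ took uncountably many values, we would find a smooth connected curve $S$ and a morphism $\Psi : \BP^1 \times S \to J$ whose members $\psi_s$ are such morphisms, with $t(s)$ non-constant.

Since $F \in |-K_J|$, there is a rational $2$-form $\omega$ on $J$ with divisor $-F$. The curve $F$ has normal crossings, so $\omega$ is a logarithmic form. By \eqref{eq:bisection}, $\Psi^{-1}(F) = \{\infty\} \times S$. Hence $\Psi^*\omega$ has at most a simple pole along this curve and no other pole. But $H^0(\BP^1, \Omega^1_{\BP^1}(\infty)) = 0$, so $\Psi^*\omega = 0$. Thus $\Psi$ is not dominant, and all the $\psi_s$ have the same image $R$. Then $t(s)$ is the finite branch point of the double cover of $\BP^1$ by the normalization of $R$. So $t(s)$ is constant, a contradiction. We add the countably many exceptional values of $t$ to $\Sigma$.

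\emph{Step 3: the plane model.} The surface $H$ has no curve of self-intersection less than $-1$, so it is the blow-up of $\BP^2$ at nine distinct points. By Lemma \ref{lem:split}, $Y$ has no $(-2)$-curve, so the node of $F$ is not on the nine exceptional curves. Thus $Y$ is the blow-up of $\BP^2$ at ten distinct points. By the same lemma, the image of $B$ is a sextic with ordinary nodes at these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (1)]
The condition is necessary by Lemmas \ref{lem:split} and \ref{lem:period}. Conversely, let $\chi$ have no root in its kernel. Take $(J,F)$ from Lemma \ref{lem:period}, a point $t \notin \Sigma$, and a torsor with double fiber over $t$. Proposition \ref{prop:picard} gives a Picard general Coble surface with $\chi_E = \chi$.
\end{proof}

\section{A criterion for non-finite generation}\label{sect4}

The main result of this section is Theorem \ref{thm:nfg}. The homomorphism used in its proof follows \cite[Section 3]{DOYZ26}, where a Kummer surface is treated.

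Let $Y$ be Picard general and let $R \subset \tilde Y$ be the ramification curve. The transcendental lattice of $\tilde Y$ has odd rank. So every automorphism of $\tilde Y$ multiplies the holomorphic $2$-form by $\pm 1$ \cite[Chapter 3, Corollary 3.5]{Hu16}. Hence each $g \in \Aut(Y)$ has a unique symplectic lift $\tilde g$, which commutes with $\theta$. The eigenspaces of $\theta$ and the $2$-form give $\Aut(Y)$-equivariant isomorphisms
\begin{equation}\label{eq:split}
T_{\tilde Y}|_R \simeq T_R \oplus N_{R/\tilde Y}, \qquad N_{R/\tilde Y} \simeq T_R^{-1}.
\end{equation}
So if $g \in \Ine(B)$, the differential of $\tilde g$ is the identity at each point of $R$. An automorphism of finite order can be linearized at a fixed point, and it follows that $\Ine(B)$ is torsion free.

\begin{theorem}\label{thm:nfg}
Let $Y$ be Picard general. Assume that $\chi_{E_{10}}$ takes a value $\lambda$ which is not an algebraic integer. Then $\Ine(B)$ is trivial or not finitely generated.
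\end{theorem}

\begin{proof}
We first check that ${\rm Im}\,\rho_Y$ is Zariski dense. Its closure contains the torus fixing the two points of $q_{10}$. If the closure were a proper subgroup, it would fix one of these points or normalize the torus. The first case is impossible, since $\beta_{9,10}$ exchanges the two points. For the second, note that $\chi_{E_9}$ takes a value other than $\pm 1$: it is non-trivial on each root, and the sum of two roots can be a root. We get an element of ${\rm Im}\,\rho_Y$ of order greater than two whose fixed points are those of $q_9$. It does not normalize the torus, since $q_9 \cap q_{10} = \emptyset$.

Assume that $\Ine(B)$ is non-trivial, and let $\sI$ be the ideal sheaf of $R$. Let $m$ be the largest integer such that $\tilde g^* - 1$ maps $\hol_{\tilde Y}$ into $\sI^m$ for all $g \in \Ine(B)$. We have $2 \le m < \infty$. Each $\tilde g^* - 1$ induces a derivation $\hol_{\tilde Y} \to \sI^m/\sI^{m+1}$. It depends additively on $g$, because $2m-1 \ge m+1$. By \eqref{eq:split} we obtain a non-zero homomorphism
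$$\Ine(B) \to H^0(R, T_{\tilde Y} \otimes \sI^m/\sI^{m+1}) = H^0(R, T_R^{m+1}) \oplus H^0(R, T_R^{m-1}).$$
It is equivariant for conjugation by $\Aut(Y)$, which acts on the right through $\rho_Y$. Let $A$ be its image.

The two summands are non-isomorphic, non-trivial, irreducible representations of $\PGL(2,\C)$. By Zariski density, the complex span of $A$ contains one of them. So an automorphism $\tau$ which acts on $B$ by $z \mapsto \lambda z$ has $\lambda$ as an eigenvalue on this span. If $A$ were finitely generated, a monic integral polynomial in $\tau$ would annihilate $A$, and hence its span. Then $\lambda$ would be an algebraic integer. Thus $A$ and $\Ine(B)$ are not finitely generated.
\end{proof}

\section{General case}\label{sect5}

In this section we prove Theorem \ref{thm1}. The group $\GL(2,\C) \times \GL(3,\C)$ acts on $\sV$ with orbits of dimension at most $12$. Up to projective equivalence, a Coble surface has countably many contractions to $\BP^2$. So each isomorphism class of Coble surfaces corresponds to a countable union of orbits.

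\begin{lemma}\label{lem:vg}
Let $Y$ be very general. Then:
\begin{enumerate}
\item $Y$ is Picard general.
\item $Y$ cannot be defined over a field of transcendence degree at most $8$ over $\Q$.
\item For each $(-1)$-curve $E$, the values of $\chi_E$ on a basis of ${\bf E}_8$ are algebraically independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Picard number does not decrease under specialization, and Picard general surfaces exist by Theorem \ref{thm3} (1).

(2) Suppose that $Y$ is defined over an algebraically closed field $k \subset \C$. Then so are its $(-1)$-curves and $B$. The given point of $\sV$ thus lies in the orbit of a $k$-point, so $21 \le {\rm tr.deg}\,k + 12$.

(3) By Lemma \ref{lem:period} (2) and the classification of torsors, $Y$ is defined over the algebraic closure of $\Q({\rm Im}\,\chi_E, t)$, where $t$ is the position of the double fiber. Now apply (2).
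\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\sU \to \sV$ be the finite \'etale cover which records an ordering of the nodes and a branch at the last node. It is smooth of dimension $21$, and very general points are dense in it. Each point of $\sU$ gives a pair $(H,F)$ by contracting $E_{10}$, together with a basis of $\Pic(H)$.

The surface $H$ has a reducible fiber if and only if some class $\alpha$ with $\alpha^2 = -2$, $K_H \cdot \alpha = 0$ and plane degree between $0$ and $6$ is effective. There are finitely many such classes. So the Halphen pairs form a Zariski open set $\sU^0 \subset \sU$, which is dense by Lemma \ref{lem:vg} (1). Fix a basis of $K_H^{\perp}/\Z K_H$. By \eqref{eq:MW}, the values of $\chi_{E_{10}}$ on this basis define a morphism over $\overline{\Q}$
$$\chi : \sU^0 \to (\C^{\times})^8.$$
By Lemma \ref{lem:vg} (3), $\chi$ is dominant on each component. So any non-empty open subset of $\sU$ contains a ball $\Omega \subset \sU^0$ on which $\chi$ is a submersion.

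The set $\chi(\Omega)$ is open. Choose a point $(\lambda_1, \ldots, \lambda_8)$ in it such that $\lambda_3$ is transcendental and
$$\lambda_j = \exp(a_j + 2\pi i b_j), \qquad a_j, b_j \in \Q, \qquad j = 1, 2.$$
Then $\lambda_1$ and $\lambda_2$ are multiplicatively dependent. The fiber $\Phi$ of $\chi|_{\Omega}$ over this point is a complex manifold of dimension $13$.

By Lemma \ref{lem:period} (2), only countably many Jacobian pairs $(J,F)$ occur on $\Phi$. By Proposition \ref{prop:picard} and the classification of torsors, each of them gives only countably many surfaces which are not Picard general. The corresponding points of $\Phi$ lie over countably many orbits, each of dimension at most $12$. By Baire's theorem, $\Phi$ contains a Picard general point.

At this point $\chi_{E_{10}}$ is not injective, so $\Ine(B)$ is non-trivial by \eqref{eq:ker}. Property (2) follows from Lemma \ref{lem:normal}. Property (3) follows from Theorem \ref{thm:nfg} with $\lambda = \lambda_3$.
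\end{proof}

\section{Very general case}\label{sect6}

In this section we finish the proof of Theorem \ref{thm3} and prove Theorem \ref{thm4}.

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
Translations have zero entropy, so the ``if'' part follows from \eqref{eq:ker}.

Conversely, let $g \in \Ine(B)$ be non-trivial of zero entropy. We saw in Section \ref{sect4} that $g$ has infinite order. So $g$ is parabolic, and it fixes a primitive isotropic vector $f \in M$ in the closure of the positive cone. The Weyl group $W$, generated by the permutations of the $E_i$ and by the reflection in $l - E_1 - E_2 - E_3$, acts transitively on such vectors \cite[Chapter II, \S 5]{CD89}. Here $l$ is the class of a line.

Since $Y$ is unnodal, no three nodes are collinear. So the quadratic transformation centered at three nodes gives another contraction of ten disjoint $(-1)$-curves of $Y$ to $\BP^2$. By induction, every class in $W E_{10}$ is that of a $(-1)$-curve. Hence $f = f_E$ for a $(-1)$-curve $E$, and $g(E) = E$.

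Thus $g$ descends to the Halphen surface $H$ and preserves its fibration. The fibers are irreducible and the Euler number of $H$ is $12$, so there are at least six singular fibers. Therefore a power of $g$ acts trivially on the base, and a further power is a translation. By \eqref{eq:ker} it is a non-zero element of $\Ker \chi_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{lem:vg}, $Y$ is Picard general, and each $\chi_E$ is injective with transcendental values. So (1) follows from Theorem \ref{thm3} (2), and (2) from Theorem \ref{thm:nfg}.

For (3), we change notation and let $E_1, \ldots, E_4$ be any four disjoint $(-1)$-curves. Let $G$ be the group generated by the six involutions $\beta_{ij}$.

\emph{Step 1: the divisors $q_1, \ldots, q_4$ are generic.} Choose a coordinate on $B$ so that three of their eight points are $0, 1, \infty$. Let $k$ be the algebraic closure of the field generated by the other five. By Lemma \ref{lem:bertini}, contracting the four curves gives a smooth cubic surface $Z \subset \BP^3$. The image $\bar B$ of $B$ is obtained by gluing the two points of each $q_i$. It is the intersection of $Z$ with a quadric, and it is canonically embedded. So we may assume that $\bar B \subset \BP^3$ is defined over $k$.

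The cubic surfaces containing $\bar B$ form a $\BP^4$, and $Y$ is the blow-up of $Z$ at the nodes of $\bar B$. Hence $Y$ is defined over a field of transcendence degree at most ${\rm tr.deg}\,k + 4$. By Lemma \ref{lem:vg} (2), the five coordinates are algebraically independent.

Let $w$ be a word in six letters with $w(\beta_{ij}) \in \Ine(B)$. Consider the condition $w(\sigma(q_i', q_j')) = 1$ on quadruples of pairwise disjoint effective divisors $q_1', \ldots, q_4'$ of degree two on $\BP^1$. It is closed, $\PGL(2,\C)$-invariant and defined over $\Q$, and it holds for $(q_1, \ldots, q_4)$. By the algebraic independence just proved, it holds for all quadruples.

\emph{Step 2: specialization to a Kleinian group.} Let $L \subset M$ be spanned by $f_1, \ldots, f_4$. It has signature $(1,3)$ and determinant $-3$, so it is primitive. By \eqref{eq:beta}, each $\beta_{ij}$ preserves $L$ and acts by $-1$ on $L^{\perp} \subset M$. Since $M$ is unimodular, an element of $G$ acting trivially on $L$ acts trivially on the discriminant group $\Z/3\Z$ of $L^{\perp}$. So it acts on $L^{\perp}$ by $+1$, and it is the identity. Thus $G$ acts faithfully on the hyperbolic space $\BH^3$ of $L$.

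Identify $\partial \BH^3$ with $\BP^1$. The points $x_i = [f_i]$ are the vertices of a regular ideal tetrahedron. By \eqref{eq:beta}, $\beta_{ij}$ acts as the half-turn about the edge $x_i x_j$. Its action on $\BP^1$ is the M\"obius involution fixing $x_i$ and $x_j$, which is $\sigma(2x_i, 2x_j)$. Step 1, applied to $q_i' = 2x_i$, shows that $w(\beta_{ij})$ acts trivially on $\partial \BH^3$. Hence $w(\beta_{ij}) = 1$. This proves (3).
\end{proof}

\begin{remark}
The last proof works because the span of four vectors $f_i$ has signature $(1,3)$, so that its isometries are M\"obius transformations. The span of five has signature $(1,4)$, and this specialization is no longer available. For unnodal $Y$, the group $\Aut(Y)$ is a lattice in ${\rm O}(1,9)$ by a theorem of Coble (see \cite[Section 3]{CD12}). So a positive answer to Question \ref{ques} for very general $Y$ would embed such a lattice in $\PGL(2,\C)$. By Theorem \ref{thm2}, this embedding would not persist along any non-trivial holomorphic family of Coble surfaces.
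\end{remark}

\end{document}
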